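\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bfJ}{\boldsymbol{J}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fourier Transform of Bessel Functions: a Direct Proof]{A Direct Proof of Qi's Formula for the Fourier Transform of Bessel Functions over Complex Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's formula for the Fourier transform of Bessel functions over complex numbers, in its full range. We integrate the defining double power series term by term. The resulting series is a product of two Kummer series, each of which is a Bessel function of half the order. The companion radial formula comes from the same expansion.
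\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representation Theoretic Motivations}

Write $e(x)=\exp(2\pi i x)$. Weber's formula
\begin{equation}\label{eq: Weber real}
\int_0^\infty J_\nu(4\pi\sqrt x)\,e(-xy)\frac{dx}{\sqrt x}
=\frac1{\sqrt{2y}}\,e\Big(\frac1{2y}-\frac{\nu+1}8\Big)J_{\frac12\nu}\Big(\frac\pi y\Big),
\qquad y>0,\ \Re\nu>-1,
\end{equation}
shows that the Fourier transform halves the order of a Bessel function. Baruch and Mao \cite{BM1,BM2} recognized this formula, together with its companion due to Hardy, as the Shimura--Waldspurger correspondence at a real place. The counterpart at a complex place was established by Qi \cite{Qi1,Qi2}. Chai and Qi \cite{CQ1,CQ2} then used it to prove a Bessel identity over $\BC$ and the Waldspurger formula over every number field.

The proof in \cite{Qi2} is long and indirect. We show here that the complex formula can be computed from the definition, in the same way as \eqref{eq: Weber real}.

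\subsection{Statement of Results}

We keep the notation of \cite{Qi2}; the functions below come from \cite{BMo,Qi5}. For $\mu\in\BC$, $m\in\BZ$ and $z\neq0$, put
\[
J_{\mu,m}(z)=J_{-2\mu-\frac12m}(z)\,J_{-2\mu+\frac12m}(\bar z),\qquad \arg\bar z=-\arg z,
\]
and
\begin{equation}\label{eq: definition}
\bfJ_{\mu,m}(z^2)=
\begin{cases}
\dfrac{2\pi^2}{\sin(2\pi\mu)}\big(J_{\mu,m}(4\pi z)-J_{-\mu,-m}(4\pi z)\big),& m\text{ even},\\[3mm]
\dfrac{2\pi^2 i}{\cos(2\pi\mu)}\big(J_{\mu,m}(4\pi z)+J_{-\mu,-m}(4\pi z)\big),& m\text{ odd}.
\end{cases}
\end{equation}
At a zero of the denominator one takes the limit in $\mu$. For even $m$ the right side depends only on $z^2$. For odd $m$ the square root $z$ must be specified, and in \eqref{eq: main} it is $1/(4ye^{i\theta})$.

The following is the main theorem of \cite{Qi2}.

\begin{thm}\label{thm: main}
Let $m$ be even and $|\Re\mu|<\frac12$. For all $y>0$ and $\theta\in[0,2\pi)$,
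\begin{equation}\label{eq: main}
\int_0^{2\pi}\!\!\int_0^\infty \bfJ_{\mu,m}(xe^{i\phi})\,e(-2xy\cos(\phi+\theta))\,dx\,d\phi
=\frac1{4y}\,e\Big(\frac{\cos\theta}y\Big)\bfJ_{\frac12\mu,\frac12m}\Big(\frac1{16y^2e^{2i\theta}}\Big).
\end{equation}
\end{thm}

\begin{rem}
The left side may be read literally as an iterated integral. The inner integral converges as an improper integral whenever $\cos(\phi+\theta)\ne0$, and the outer one converges absolutely. The left side is also the limit of the integrals over the discs $x\leqslant X$, locally uniformly in $ye^{i\theta}$. See Proposition {\rm\ref{prop: convergence}}.
\end{rem}

The method also gives the radial formula of \cite{Qi2}. It is no longer needed for Theorem \ref{thm: main}.

\begin{thm}\label{thm: radial}
Let $m$ be even, $|\Re\mu|<\frac12$ and $\Re c>0$. Then
\[
\int_0^{2\pi}\!\!\int_0^\infty \bfJ_{\mu,m}(xe^{i\phi})\exp(-2\pi cx)\,dx\,d\phi
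=\frac{4\pi i^m}c\,K_{2\mu}\Big(\frac{4\pi}c\Big)I_{\frac12m}\Big(\frac{4\pi}c\Big).
\]
\end{thm}

Finally, we recover the identity of tempered distributions. Put $\Tr\,z=z+\bar z$ and $\widehat f(z)=\iint_\BC f(u)e(-\Tr(uz))\,i\,du\wedge d\bar u$.

\begin{cor}\label{cor: distribution}
Let $m$ be even and $|\Re\mu|<\frac12$. For every Schwartz function $f$ on $\BC$,
\[
\iint_\BC \bfJ_{\mu,m}(z)\widehat f(z)\frac{i\,dz\wedge d\bar z}{|z|}
=\frac12\iint_\BC e\Big(\Tr\Big(\frac1{2u}\Big)\Big)\bfJ_{\frac12\mu,\frac12m}\Big(\frac1{16u^2}\Big)f(u)\frac{i\,du\wedge d\bar u}{|u|}.
\]
\end{cor}

\subsection{Earlier Work and the Method of Proof}

The case $m=0$ of Theorem \ref{thm: main} was proved in \cite{Qi1} from two classical integrals that do not apply to other $m$. The general proof in \cite{Qi2} has three stages:
\begin{enumerate}
\item Theorem \ref{thm: radial} is obtained from a series of combinatorial identities.
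\item With its help and the method of stationary phase, the asymptotic of the left side of \eqref{eq: main} is found as $y\to0$.
\item Both sides are shown to satisfy the same pair of differential equations, and a uniqueness lemma is applied.
\end{enumerate}
Asymptotics and differential equations are also the tools for the related transforms in \cite{Qi3}.

None of these stages occurs here. Our model is the classical proof of the formula behind \eqref{eq: Weber real}, in which one integrates term by term and sums by Kummer's formula \cite[\S 13.3]{Wat}. Over $\BC$ the terms are monomials $z^p\bar z^q$. Their Fourier transforms are the gamma factors of Tate \cite{Tat} and Gelfand--Graev--Vilenkin \cite{GGV}. These split into a function of $p$ times a function of $q$, so the double series factors. Such factorizations are familiar from the theory of hypergeometric functions of the complex field; see \cite{Ner}.

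The point to be settled is the interchange of sum and integral, since the integral of each term diverges and the two summands in \eqref{eq: definition} grow exponentially in most directions. We insert a damping factor and bound the damped integral of a monomial \emph{uniformly in the damping}, by moving one circle of integration (Lemma \ref{lem: monomial}). This bound is the new ingredient.

The proof of Theorem \ref{thm: main} consists of \S\ref{sec: monomial}, \S\ref{sec: proof} and the convergence statement in Appendix \ref{app}. We quote only the textbook formulae in \S\ref{sec: classical} and \S\ref{sec: Kummer}.

\section{Preliminaries}

\subsection{Classical Bessel Functions}\label{sec: classical}

The series for the Bessel function \cite[3.1 (8)]{Wat} may be written
\begin{equation}\label{eq: series}
J_{2\nu}(2\sqrt z)=\sum_{j=0}^\infty(-1)^jA_j(\nu)z^{\nu+j},\qquad
A_j(\nu)=\frac1{j!\,\Gamma(2\nu+j+1)}.
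\end{equation}
For integers $n\geqslant0$ we have Bessel's integral \cite[\S 2.2]{Wat} and Weber's integral \cite[13.24 (1)]{Wat},
\begin{align}
\label{eq: Bessel integral}
\int_0^{2\pi}e^{in\phi-2ix\cos\phi}d\phi&=2\pi i^{-n}J_n(2x),\\
\label{eq: Weber integral}
\int_0^\infty J_n(2x)x^{s-1}dx&=\frac{\Gamma(\frac12(s+n))}{2\,\Gamma(1-\frac12(s-n))},\qquad 0<\Re s<\tfrac12.
\end{align}
The latter converges absolutely.

The Hankel functions are entire in the order and satisfy \cite[\S 3.61]{Wat}
\begin{equation}\label{eq: connection}
2J_\nu=H^{(1)}_\nu+H^{(2)}_\nu,\qquad
2J_{-\nu}=e^{\pi i\nu}H^{(1)}_\nu+e^{-\pi i\nu}H^{(2)}_\nu.
\end{equation}
For $|z|\geqslant1$ and $|\arg z|\leqslant\frac12\pi$, uniformly for bounded $\nu$, we have (\cite[\S 7.2]{Wat}, \cite[Ch.~7, \S 13]{Olv})
\begin{equation}\label{eq: Hankel}
H^{(1,2)}_\nu(z)=\Big(\frac2{\pi z}\Big)^{\frac12}e^{\pm i(z-\frac12\pi\nu-\frac14\pi)}\Big(1\pm\frac{1-4\nu^2}{8iz}+O(|z|^{-2})\Big).
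\end{equation}

\subsection{Kummer's Formula}\label{sec: Kummer}

For $2\nu\notin\BZ$, Kummer's formula \cite[\S 6.5]{Wat} reads
\[
J_\nu(w)=\frac{(w/2)^\nu e^{-iw}}{\Gamma(\nu+1)}\,{}_1F_1\big(\nu+\tfrac12;2\nu+1;2iw\big).
\]
By the duplication formula for the gamma function, this is the same as
\begin{equation}\label{eq: Kummer}
\sum_{j=0}^\infty i^jA_j(\nu)\,\Gamma\big(\nu+j+\tfrac12\big)(2w)^{\nu+j}=\sqrt\pi\,e^{iw}J_\nu(w).
\end{equation}

\subsection{The Power Series of $J_{\mu,m}$}

Throughout, $z=xe^{i\phi}$ and $u=ye^{i\theta}$. For $p-q\in\BZ$ we write $z^p\bar z^q=x^{p+q}e^{i(p-q)\phi}$. Given $m=2k$ and $|\Re\mu|<\frac12$, put
\[
\alpha=-\mu-\tfrac12k,\qquad\beta=-\mu+\tfrac12k,\qquad\sigma=1-2\Re\mu\in(0,2).
\]
Then $J_{\mu,2k}(z)=J_{2\alpha}(z)J_{2\beta}(\bar z)$ and $J_{\frac12\mu,k}(z)=J_\alpha(z)J_\beta(\bar z)$. By \eqref{eq: series},
\begin{equation}\label{eq: double series}
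J_{\mu,2k}(4\pi\sqrt z)=\sum_{j,l\geqslant0}(-1)^{j+l}A_j(\alpha)A_l(\beta)(4\pi^2z)^{\alpha+j}(4\pi^2\bar z)^{\beta+l}.
\end{equation}
Since $\Gamma(\sigma+j+l)\ll_\sigma(j+l+1)!\leqslant4^{j+l}j!\,l!$, the ratio test gives
\begin{equation}\label{eq: majorant}
\sum_{j,l\geqslant0}|A_j(\alpha)A_l(\beta)|\,\Gamma(\sigma+j+l)\,C^{j+l}<\infty\qquad\text{for every }C>0.
\end{equation}

\section{The Fourier Transform of a Monomial}\label{sec: monomial}

For $\eps>0$, $p-q\in\BZ$ and $\Re(p+q)>0$, define
\[
G_\eps(p,q)=\int_0^{2\pi}\!\!\int_0^\infty z^p\bar z^q\,e^{-(\eps+2i\cos\phi)x}\,\frac{dx}x\,d\phi.
\]

\begin{lem}\label{lem: monomial}
Put $s=p+q$ and $n=p-q$. With an absolute implied constant,
\begin{equation}\label{eq: uniform}
G_\eps(p,q)\ll3^{|n|}e^{\frac12\pi|\Im s|}\,\Gamma(\Re s).
\end{equation}
If $p,q\notin\BZ$, then
\begin{equation}\label{eq: limit}
\lim_{\eps\to0}G_\eps(p,q)=i^{q-p}\sin(\pi q)\,\Gamma(p)\Gamma(q).
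\end{equation}
\end{lem}

\begin{proof}
Integrating in $x$ and putting $t=e^{i\phi}$, we get
\begin{equation}\label{eq: contour}
G_\eps(p,q)=\frac{\Gamma(s)}i\oint_{|t|=1}\big(\eps+i(t+t^{-1})\big)^{-s}t^{n-1}dt,
\end{equation}
with the principal branch of the power. For $0\leqslant h\leqslant1$, let $\mathcal C_h$ be the circle $|t|^2+2h\Im t=1$. It has centre $-ih$ and passes through $\pm1$. On $\mathcal C_h$ we have $t\neq0$ and
\[
\Re\big(i(t+t^{-1})\big)=\frac{(1-|t|^2)\Im t}{|t|^2}=\frac{2h(\Im t)^2}{|t|^2}\geqslant0.
\]
By Cauchy's theorem we may therefore move the contour in \eqref{eq: contour} from $\mathcal C_0$ to $\mathcal C_1$.

On $\mathcal C_1$ we have $\frac13<|t|<3$, $|t+i|=\sqrt2$ and $|t-i|=\sqrt2\,|t|$. Hence
\[
\big|\eps+i(t+t^{-1})\big|\geqslant|t+t^{-1}|=\frac{|t+i|\,|t-i|}{|t|}=2,
\]
and $\eps+i(t+t^{-1})$ has argument at most $\frac12\pi$ in absolute value. This proves \eqref{eq: uniform}. It also shows that we may let $\eps\to0$ under the integral over $\mathcal C_1$. So for fixed $n$ the limit in \eqref{eq: limit} exists and is holomorphic in $\Re s>0$.

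It remains to evaluate the limit for $0<\Re s<\frac12$. Both sides of \eqref{eq: limit} are symmetric in $p$ and $q$: on the left replace $\phi$ by $-\phi$, and on the right use $\sin(\pi p)=(-1)^n\sin(\pi q)$. Thus we may take $n\geqslant0$. By \eqref{eq: Bessel integral}, \eqref{eq: Weber integral} and dominated convergence,
\[
G_\eps(p,q)=2\pi i^{-n}\int_0^\infty J_n(2x)e^{-\eps x}x^{s-1}dx\longrightarrow\frac{\pi i^{-n}\,\Gamma(p)}{\Gamma(1-q)}.
\]
The reflection formula turns this into \eqref{eq: limit}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{First Reductions}

For a function $g$ on $\BC\smallsetminus\{0\}$, put
\[
F_\eps[g]=\int_0^{2\pi}\!\!\int_0^\infty g(xe^{i\phi})\,e(-2xy\cos(\phi+\theta))\,e^{-2\pi\eps xy}\,dx\,d\phi.
\]
By Proposition \ref{prop: convergence}, the left side of \eqref{eq: main} equals $\lim_{\eps\to0}F_\eps[\bfJ_{\mu,2k}]$ and is continuous in $\mu$. The right side is also continuous in $\mu$. We may therefore assume $\mu\neq0$, so that $2\alpha,2\beta\notin\BZ$.

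Put $w=\pi/u$. The substitution $z\mapsto z/(2\pi u)$ gives
\begin{equation}\label{eq: scaled}
F_\eps[g]=\frac1{2\pi y}\int_0^{2\pi}\!\!\int_0^\infty g\Big(\frac{2wz}{4\pi^2}\Big)e^{-(\eps+2i\cos\phi)x}dx\,d\phi.
\end{equation}

\subsection{Termwise Integration}

Take $g_{\mu,k}(z)=J_{\mu,2k}(4\pi\sqrt z)$ in \eqref{eq: scaled} and insert \eqref{eq: double series}. The integral of $|z^{\alpha+j}\bar z^{\beta+l}|e^{-\eps x}$ is $2\pi\Gamma(\sigma+j+l)\eps^{-\sigma-j-l}$. So \eqref{eq: majorant} allows us to integrate term by term, and
\[
F_\eps[g_{\mu,k}]=\frac1{2\pi y}\sum_{j,l\geqslant0}(-1)^{j+l}A_j(\alpha)A_l(\beta)(2w)^{\alpha+j}(2\bar w)^{\beta+l}\,G_\eps\big(\alpha+j+\tfrac12,\beta+l+\tfrac12\big).
\]
Here $s=1-2\mu+j+l$ and $n=j-l-k$. By \eqref{eq: uniform} and \eqref{eq: majorant}, this series converges absolutely and uniformly in $\eps>0$. By \eqref{eq: limit}, the factor $G_\eps$ tends to
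\[
i^k\cos(\pi\beta)\cdot(-i)^j\,\Gamma\big(\alpha+j+\tfrac12\big)\cdot(-i)^l\,\Gamma\big(\beta+l+\tfrac12\big).
\]
In the limit, therefore, the sums over $j$ and $l$ separate, and each is the series \eqref{eq: Kummer}. Thus
\[
\lim_{\eps\to0}F_\eps[g_{\mu,k}]=\frac{i^k\cos(\pi\beta)}{2y}\,e^{iw}J_\alpha(w)\,e^{i\bar w}J_\beta(\bar w).
\]
Since $w+\bar w=2\pi\cos\theta/y$, this says that
\begin{equation}\label{eq: one summand}
\lim_{\eps\to0}F_\eps[g_{\mu,k}]=\frac{\lambda_{\mu,k}}{4y}\,e\Big(\frac{\cos\theta}y\Big)J_{\frac12\mu,k}\Big(\frac\pi u\Big),
\qquad\lambda_{\mu,k}=e^{\pi i\mu}+(-1)^ke^{-\pi i\mu}.
\end{equation}

\subsection{Conclusion}

Apply \eqref{eq: one summand} to $(\mu,k)$ and to $(-\mu,-k)$, and note that $\lambda_{-\mu,-k}=(-1)^k\lambda_{\mu,k}$. By \eqref{eq: definition}, the left side of \eqref{eq: main} equals
\[
\frac1{4y}\,e\Big(\frac{\cos\theta}y\Big)\cdot\frac{2\pi^2\lambda_{\mu,k}}{\sin(2\pi\mu)}\Big(J_{\frac12\mu,k}\Big(\frac\pi u\Big)-(-1)^kJ_{-\frac12\mu,-k}\Big(\frac\pi u\Big)\Big).
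\]
The quotient $\lambda_{\mu,k}/\sin(2\pi\mu)$ is $1/\sin(\pi\mu)$ for even $k$ and $i/\cos(\pi\mu)$ for odd $k$. In both cases the expression after the dot is $\bfJ_{\frac12\mu,k}(1/(16u^2))$, by \eqref{eq: definition}. This proves Theorem \ref{thm: main}. \qed

\section{Proofs of Theorem \ref{thm: radial} and Corollary \ref{cor: distribution}}

\begin{proof}[Proof of Theorem \ref{thm: radial}]
Both sides are unchanged by $(\mu,k)\mapsto(-\mu,-k)$. They are also continuous in $\mu$, the left side by \eqref{eq: near zero} and \eqref{eq: near infinity}. So let $k\geqslant0$ and $\mu\neq0$.

By \eqref{eq: majorant}, we may integrate \eqref{eq: double series} against $\exp(-2\pi cx)$ term by term. Only the terms with $j=l+k$ survive the integration in $\phi$. With $\nu=-2\mu$, the integral of $g_{\mu,k}$ is
\[
\frac{(-1)^k}c\sum_{l=0}^\infty\frac{\Gamma(\nu+k+2l+1)\,(2\pi/c)^{\nu+k+2l}}{l!\,(l+k)!\,\Gamma(\nu+l+1)\Gamma(\nu+k+l+1)}
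=\frac{(-1)^k}cI_\nu\Big(\frac{4\pi}c\Big)I_k\Big(\frac{4\pi}c\Big),
\]
by the series for a product of two Bessel functions \cite[5.41 (1)]{Wat}. Since $g_{-\mu,-k}(z)=g_{-\mu,k}(\bar z)$, the integral of $g_{-\mu,-k}$ is the same with $\nu=2\mu$. Subtract, and use $\pi(I_{-2\mu}-I_{2\mu})=2\sin(2\pi\mu)K_{2\mu}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: distribution}]
By Fubini's theorem, the part $|z|\leqslant X$ of the left side equals $2\iint_\BC\Phi(X)f(u)\,i\,du\wedge d\bar u$, with $\Phi(X)$ as in Appendix \ref{app}. Since $\Phi(X)\ll1+|u|^{-\frac12}$, we may let $X\to\infty$ by dominated convergence. Now apply Theorem \ref{thm: main}.
\end{proof}

\appendix

\section{Convergence of the Integral}\label{app}

Let $\Phi(X)$ be the integral on the left of \eqref{eq: main} restricted to $x\leqslant X$. The reduction to Hankel's asymptotics below follows \cite{Qi1,Qi2}. After that only Fresnel's integral is needed.

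\begin{prop}\label{prop: convergence}
Let $m=2k$ and $|\Re\mu|<\frac12$.

{\rm(1)} The iterated integral in \eqref{eq: main} exists, and $\Phi(X)$ tends to it as $X\to\infty$, locally uniformly in $\mu$ and $u\neq0$. In particular it is continuous in $\mu$. Moreover, $\Phi(X)\ll_{\mu,k}1+y^{-\frac12}$.

{\rm(2)} The iterated integral equals $\lim_{\eps\to0}F_\eps[\bfJ_{\mu,2k}]$.
\end{prop}

\begin{proof}
Let $\mu$ range over a compact set on which $|\Re\mu|\leqslant\rho$, where $\frac14\leqslant\rho<\frac12$. Implied constants depend only on this set, $\rho$ and $k$.

Take $|\phi|\leqslant\pi$ and $\zeta=4\pi re^{\frac12i\phi}$. When \eqref{eq: connection} is inserted in \eqref{eq: definition}, the mixed products cancel, leaving
\[
\bfJ_{\mu,2k}(r^2e^{i\phi})=\pi^2i\Big(e^{2\pi i\mu}H^{(1)}_{2\mu+k}(\zeta)H^{(1)}_{2\mu-k}(\bar\zeta)-e^{-2\pi i\mu}H^{(2)}_{2\mu+k}(\zeta)H^{(2)}_{2\mu-k}(\bar\zeta)\Big).
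\]
In particular $\bfJ_{\mu,2k}$ is entire in $\mu$. We have
\begin{equation}\label{eq: near zero}
\bfJ_{\mu,2k}(xe^{i\phi})\ll x^{-2\rho},\qquad x\leqslant1.
\end{equation}
This follows from \eqref{eq: double series} for $|\mu|\geqslant\frac14$, and then from the maximum principle for $|\mu|<\frac14$. By \eqref{eq: Hankel},
\begin{equation}\label{eq: near infinity}
2r\bfJ_{\mu,2k}(r^2e^{i\phi})=\sum_\pm e^{\pm iar}\Big(1\pm\frac\gamma r\Big)+O(r^{-2}),\qquad r\geqslant1,
\end{equation}
where $a=8\pi\cos\frac12\phi$, and $\gamma$ is bounded and independent of $r$.

For real $b\neq0$, put $E(R)=\int_R^\infty e^{i(\pm ar-br^2)}dr$. Completing the square gives
\[
|E(R)|=|b|^{-\frac12}\Big|\int_T^\infty e^{it^2}dt\Big|,\qquad T=|b|^{\frac12}\Big(R\mp\frac a{2b}\Big).
\]
Fresnel's integral on the right is bounded for $T\in\BR$ and tends to $0$ as $T\to+\infty$. Hence $E(R)\ll|b|^{-\frac12}$, and $E(R)\to0$ as $R\to\infty$, uniformly for $|b|\geqslant\delta$, for any $\delta>0$. By partial integration, the same holds for $R\geqslant1$ with an extra factor $1/r$ in the integrand.

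Use \eqref{eq: near zero} for $x\leqslant1$, and \eqref{eq: near infinity} with $x=r^2$ for $x\geqslant1$. We find that
\[
\int_0^X\bfJ_{\mu,2k}(xe^{i\phi})e^{-ibx}dx\ll1+|b|^{-\frac12},
\]
and that this integral converges as $X\to\infty$, uniformly in $\mu$, $\phi$ and $|b|\geqslant\delta$.

Now take $b=4\pi y\cos(\phi+\theta)$. The bound is integrable in $\phi$, with integral $O(1+y^{-\frac12})$. The set where $|\cos(\phi+\theta)|<\delta$ contributes $O(\delta+\delta^{\frac12}y^{-\frac12})$, and off this set the convergence is uniform for $y$ bounded below. This proves (1).

For (2), put $\eta=2\pi\eps y$. Partial integration gives
\[
F_\eps[\bfJ_{\mu,2k}]=\eta\int_0^\infty\Phi(X)e^{-\eta X}dX=\int_0^\infty\Phi(X/\eta)e^{-X}dX.
\]
By (1) and dominated convergence, this tends to $\lim_{X\to\infty}\Phi(X)$ as $\eps\to0$.
\end{proof}

\end{document}
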